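\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Gr}{\mathbf{Gr}_{mono}}
\newcommand{\Pos}{\mathbf{Poset}_{oe}}
\DeclareMathOperator{\tw}{\mathbf{tw}}
\DeclareMathOperator{\cw}{\mathbf{cw}}
\DeclareMathOperator{\mw}{\mathbf{mw}}
\DeclareMathOperator{\se}{\mathbf{se}}

\title{Spined categories without measurability}
\author{Claude}
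\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bumpus and Kocsis showed that a spined category has an analogue of tree-width, its greatest S-functor, provided that it is measurable, that is, provided that it has an S-functor at all. We remove this hypothesis, characterize measurability, and determine exactly which ordered sets the S-functors can form. We also show that Halin's original lattice of S-functions is not modular. We then answer a question of Bumpus and Kocsis in the negative: no spine makes finite posets, with order embeddings and the usual pushouts, measurable. In fact, pushouts over a fixed poset $S$ generate all posets from finitely many if and only if $S$ is not a chain. Finally, we embed every spined category whose spine is indexed monotonically in a measurable one. For posets the resulting width is equivalent to clique-width.
\end{abstract}

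\section{Introduction}
Tree-width can be defined without mentioning trees. In 1976 Halin~\cite{Halin} studied the graph parameters that are monotone under minors, grow by one when an apex is added, and turn clique-sums into maxima. These \emph{S-functions} form a complete lattice, and its greatest element is $\tw+1$.

Bumpus and Kocsis~\cite{BK} carried this description over to category theory. A \emph{spined category} has a sequence of objects that play the part of cliques and a gluing operation that plays the part of clique-sums. S-functions become \emph{S-functors}, and a spined category is \emph{measurable} if it has one. The main theorem of~\cite{BK} states that the \emph{triangulation functor} of a measurable spined category is an S-functor; moreover, it is the greatest one.

\paragraph{This paper} deals with three matters which that theorem leaves open. First, one needs an S-functor even to define the triangulation functor. Second, the S-functors are only shown to form a join-semilattice, whereas Halin's theorem gives a complete lattice. Third, it is not clear that the theorem applies to ordered structures. Bumpus and Kocsis ask~\cite[Section~7]{BK} whether some spine makes the category $\Pos$ of finite posets and order embeddings measurable.

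The closest later work is the theory of structured decompositions of Bumpus, Kocsis, Master and Minichiello~\cite{BKMM}, recently applied to temporal graphs in~\cite{BN}. It allows many spine objects of each size, but it replaces the gluing operation by actual colimits, which categories of embeddings such as $\Pos$ lack. Its authors also point out that clique-width has no evident description by colimits. In a different framework, Di Lavore and Soboci\'nski~\cite{DS} describe tree-width and rank-width through decompositions of morphisms in monoidal categories. To our knowledge, none of the three matters above has been settled.

\paragraph{Contributions.}
\begin{enumerate}
\item We define the triangulation functor of \emph{every} spined category, and we show that it always preserves gluing and has a maximality property. This gives an exact criterion for measurability (Theorem~\ref{thm:main}). The spine may be any family of objects.
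\item The ordered sets of S-functors are precisely the duals of Scott domains (Theorem~\ref{thm:domains}), so they need not be lattices. For graphs they form a lattice, but neither this lattice nor Halin's is modular (Theorem~\ref{thm:nonmodular}). In particular, the word ``distributive'' must be deleted from Halin's theorem as it is quoted in~\cite[Theorem~2.4]{BK}.
\item The question of Bumpus and Kocsis has a negative answer (Corollary~\ref{cor:question}). More precisely, there is an unbounded monotone parameter of posets which turns pushouts over $S$ into maxima if and only if $S$ is a chain (Theorem~\ref{thm:dichotomy}).
\item Measurability can be restored by marking the places where gluing is allowed. This works exactly when no spine object maps to one of smaller degree (Theorem~\ref{thm:marked}). For graphs the construction returns tree-width. For posets it returns a parameter equivalent to clique-width, whichever sequence is taken as the spine (Theorem~\ref{thm:cw}).
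\end{enumerate}

\paragraph{Outline.} Section~\ref{sec:background} collects definitions. Sections~\ref{sec:main}, \ref{sec:order}, \ref{sec:posets} and~\ref{sec:marked} treat the four contributions in turn. Section~\ref{sec:questions} describes what remains open.

\section{Background}\label{sec:background}
Graphs are finite and simple, and $\N=\{0,1,\dots\}$. Categories are assumed to be small; in examples we tacitly pass to an equivalent small category. A functor $F\colon\cC\to\N$ is a function on objects such that $F[X]\le F[Y]$ whenever there is an arrow $X\to Y$.

\subsection{Spined categories}
The following definitions are those of~\cite{BK}, except that, as in~\cite{BKMM}, we allow many spine objects of the same size.

\begin{definition}
A \emph{spined category} is a category $\cC$ together with a family of objects $(\Omega_i)_{i\in I}$ (the \emph{spine}), a \emph{degree} function $d\colon I\to\N$ and, for each span $G\xleftarrow{g}\Omega_i\xrightarrow{h}H$, a chosen cocone $G\xrightarrow{\iota_G}\PP(g,h)\xleftarrow{\iota_H}H$ (the \emph{proxy pushout}). We require the following.
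\begin{enumerate}[label=\textbf{SC\arabic*},leftmargin=*]
\item\label{SC1} Every object maps to some $\Omega_i$.
\item\label{SC2} Given such a span and arrows $g'\colon G\to G'$ and $h'\colon H\to H'$, there is exactly one arrow $m\colon\PP(g,h)\to\PP(g'g,h'h)$ with $m\iota_G=\iota_{G'}g'$ and $m\iota_H=\iota_{H'}h'$.
\end{enumerate}
The spine is \emph{sequential} if $I=\N$ and $d(n)=n$. This is the case considered in~\cite{BK}.
\end{definition}

\begin{definition}
A \emph{lax S-functor} is a functor $F\colon\cC\to\N$ such that $F[\Omega_i]\le d(i)$ for all $i$ and
\[F[\PP(g,h)]=\max\{F[G],F[H]\}\]
for all spans as above. It is an \emph{S-functor} if $F[\Omega_i]=d(i)$ for all $i$. We call $\cC$ \emph{measurable} if it has an S-functor.
\end{definition}

\subsection{Graphs}
We write $H\preceq G$ if $H$ is a minor of $G$, and $G\star K_t$ for the graph obtained from $G$ by adding $t$ vertices adjacent to all other vertices. An \emph{S-function}~\cite{Halin} is a minor-monotone map $f$ from graphs to $\N$ such that $f(K_0)=0$, $f(G\star K_1)=f(G)+1$, and $f(G_1\cup G_2)=\max\{f(G_1),f(G_2)\}$ whenever $G_1\cap G_2$ is complete. One example is the Hadwiger number $\eta(G)=\max\{n:K_n\preceq G\}$.

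Graphs and injective homomorphisms form a spined category $\Gr$, with spine $(K_n)_{n\in\N}$ and clique-sums as proxy pushouts. Every S-function is an S-functor on $\Gr$, and the greatest S-functor is $\tw+1$~\cite{BK}.

\subsection{Posets}
In Sections~\ref{sec:posets}--\ref{sec:questions} all posets are finite. Subposets carry the induced order, and $|P|$ is the number of elements of $P$. A comparability $p\le q$ \emph{passes through} a set $S$ if $p\le s\le q$ for some $s\in S$.

Let $P$ and $Q$ intersect in a common subposet $S$. The usual \emph{pushout} $P+_SQ$, computed among monotone maps, is the unique order on $P\cup Q$ in which $P$ and $Q$ are subposets and every comparability between an element of $P$ and an element of $Q$ passes through $S$. This description shows that \ref{SC2} holds for order embeddings. So any family satisfying \ref{SC1} turns $\Pos$ into a spined category.

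\section{Tree-width in an arbitrary spined category}\label{sec:main}
In~\cite{BK} the width of a chordal object is measured by an S-functor. We read it off from the way the object is built instead. The use of \ref{SC2} below is the same as in the proof of~\cite[Theorem~4.10]{BK}.

\begin{definition}
Let $\Ch_k$ be the smallest set of objects that contains every $\Omega_i$ with $d(i)\le k$ and is closed under proxy pushouts. The \emph{triangulation functor} is
\[\Delta[X]=\min\{k: X\text{ maps to an object of }\Ch_k\}.\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cC$ be any spined category.
\begin{enumerate}[label=(\alph*)]
\item $\Delta$ is the greatest lax S-functor on $\cC$.
\item $\cC$ is measurable if and only if no $\Omega_i$ maps to an object of $\Ch_k$ with $k<d(i)$. In that case $\Delta$ is the greatest S-functor.
\item Among the degree functions $d'\le d$ that make $\cC$ measurable there is a greatest one, namely $i\mapsto\Delta[\Omega_i]$.
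\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \ref{SC1} the minimum exists. Clearly $\Delta$ is a functor and $\Delta[\Omega_i]\le d(i)$. Take a span $G\xleftarrow{g}\Omega_i\xrightarrow{h}H$ and put $k=\max\{\Delta[G],\Delta[H]\}$. Since $\Ch_0\subseteq\Ch_1\subseteq\cdots$, there are arrows $g'\colon G\to G'$ and $h'\colon H\to H'$ with $G',H'\in\Ch_k$. By \ref{SC2}, $\PP(g,h)$ maps to $\PP(g'g,h'h)\in\Ch_k$, so $\Delta[\PP(g,h)]\le k$. The arrows $\iota_G$ and $\iota_H$ give the opposite inequality. Finally, any lax S-functor $F$ is at most $k$ on $\Ch_k$, by induction. Hence $F\le\Delta$.

(b) The condition says that $\Delta[\Omega_i]=d(i)$ for all $i$. If it holds, then $\Delta$ is the greatest S-functor by (a). Conversely, an S-functor $F$ gives $d(i)=F[\Omega_i]\le\Delta[\Omega_i]\le d(i)$.

(c) By (a), $\Delta$ is an S-functor for the degrees $\Delta[\Omega_i]$. An S-functor for $d'\le d$ is a lax S-functor for $d$, so $d'(i)\le\Delta[\Omega_i]$.
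\end{proof}

For a measurable sequential spine, both $\Delta$ and the triangulation functor of~\cite{BK} are the greatest S-functor, so they coincide. The next corollary shows that, under a mild hypothesis, non-measurability can be cured by thinning out the spine unless $\Delta$ is bounded.

\begin{corollary}
Suppose that the spine is sequential and that any two objects map to a common object. If $\Delta$ is unbounded, then some subsequence of the spine makes $\cC$ measurable.
\end{corollary}
\begin{proof}
Put $n_0=0$. Given $n_{j-1}$, take $X$ with $\Delta[X]>n_{j-1}$ and choose $n_j$ so that both $X$ and $\Omega_j$ map to $\Omega_{n_j}$. Then $n_{j-1}<\Delta[\Omega_{n_j}]\le n_j$. The sequence $(\Omega_{n_j})_{j\in\N}$ satisfies \ref{SC1}, and $X\mapsto\min\{j:\Delta[X]\le n_j\}$ is an S-functor for it.
\end{proof}

\section{The order structure of S-functors}\label{sec:order}
Under the pointwise order, the S-functors of a measurable spined category have all non-empty joins~\cite[Theorem~4.12]{BK}. In this section we determine exactly what else can be said, and then we look at the case of graphs.

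\subsection{The general case}
Call a non-empty family of subsets of a set a \emph{domain} if it is closed under intersections of non-empty subfamilies and under directed unions. Ordered by inclusion, these families are the Scott domains, with no countability condition. The proof below uses their standard representation by ideals~\cite[Chapter~9]{DP}.

\begin{theorem}\label{thm:domains}
An ordered set is isomorphic to the set of S-functors of a measurable spined category if and only if it is anti-isomorphic to a domain. The spine can always be taken to be sequential.
\end{theorem}
\begin{proof}
The map $F\mapsto\{(X,k):F[X]\le k\}$ is an order-reversing embedding. It turns pointwise maxima into intersections and pointwise minima into unions. The pointwise maximum of a non-empty set of S-functors exists, being bounded by $\Delta$, and is an S-functor. The pointwise minimum of a downward directed set of S-functors agrees, on any three objects, with a single member of the set. Each instance of the axioms involves at most three objects, so this minimum is an S-functor as well. Thus the image is a domain.

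Conversely, let $\mathcal D$ be a domain. If a finite set $Y$ is contained in some member of $\mathcal D$, let $\langle Y\rangle$ be the least such member. Let $K$ be the set of all $\langle Y\rangle$, ordered by inclusion, and let $\cC$ be $K$ with a chain $1<2<\cdots$ placed on top. This ordered set has binary joins: $\langle Y\rangle\vee\langle Y'\rangle$ is $\langle Y\cup Y'\rangle$ if that is defined, and is $1$ otherwise. Regard $\cC$ as a spined category with $\Omega_0=\langle\emptyset\rangle$, with $\Omega_n=n$ for $n\ge1$, and with joins as proxy pushouts.

Since $\Omega_0$ is the least element, every binary join is a proxy pushout. An S-functor takes only the values $0$ and $1$ on $K$, so it is determined by its zero set $J$. The axioms say precisely that $J$ is a non-empty directed down-set of $K$. The maps $J\mapsto\bigcup J$ and $A\mapsto\{B\in K:B\subseteq A\}$ are mutually inverse order isomorphisms between these sets and $\mathcal D$. Larger zero sets correspond to smaller S-functors.
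\end{proof}

In particular every finite non-empty join-semilattice occurs, since its principal up-sets form a domain. So two S-functors need not have a common lower bound.

\subsection{Halin's lattice}
The clique number is the least S-functor on $\Gr$, so the S-functors on $\Gr$ do form a complete lattice. In this lattice and in Halin's, joins are pointwise maxima. Meets need not be pointwise minima, and this allows the modular law to fail.

\begin{theorem}\label{thm:nonmodular}
Neither the lattice of S-functions nor the lattice of S-functors on $\Gr$ is modular.
\end{theorem}
\begin{proof}
\emph{The graphs.} Let $n$ be a large multiple of $40$ and put $k=n/20$. Take sets $V_A$ and $V_B$ of sizes $n+1$ and $n$ whose intersection $Z$ has size $n/40$. Let $R$ be the random graph on $V_A\cup V_B$ with edge probability $1/2$. Put $B^-=R[V_B]$, and obtain $A^-$ from $R[V_A]$ by keeping each edge independently with probability $1/2$. Put $G=A^-\cup B^-$. Obtain $A$ and $B$ from $A^-$ and $B^-$ by making $Z$ a clique.

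With probability tending to one, $\eta(R)=O(n/\sqrt{\log n})$ by the theorem of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}. By Chernoff's bound we may also assume that $A^-$ has $(1/8+o(1))n^2$ edges, that $B^-$ has $(1/4+o(1))n^2$ edges, and that in both graphs any two vertices have at least $(1/16-o(1))n$ common neighbours. We fix such an outcome with $n$ large. Then:
\begin{itemize}
\item $A^-$, $B^-$ and $A$ are $(k+1)$-connected;
\item $\eta(G)\le\eta(R)<|Z|$, and $\eta(A),\eta(B)\le|Z|+\eta(R)\le k$;
\item $A\not\preceq G$ since $A$ contains a clique on $Z$, $A^-\not\preceq B$ by counting vertices, and $B^-\not\preceq A$ by counting edges.
\end{itemize}

\emph{The functions.} For $H\in\{A^-,B^-,A,G\}$ define the integer
\[\phi_H(X)=k+1+\max\{t-r: t,r\in\N,\ H\star K_t\preceq X\star K_r\}.\]
The set is non-empty and bounded above by $|V(X)|-|V(H)|$. In particular $\phi_H(K_0)\le0$. The function $\phi_H$ is minor-monotone, and $\phi_H\le\phi_{H'}$ if $H'\preceq H$. Since a minor relation survives adding an apex to both sides, $\phi_H(X\star K_1)=\phi_H(X)+1$.

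Apexes can also be cancelled. Suppose that $M\star K_1\preceq X\star K_1$. At most one branch set contains the apex on the right, so $(M\star K_1)-y\preceq X$ for some vertex $y$, and $(M\star K_1)-y$ contains a copy of $M$. It follows that
\begin{equation}\label{eq:detect}
\phi_H(X)>k\iff H\preceq X.
\end{equation}
We claim that the following are S-functions:
\[f=\max\{\eta,\phi_A\},\quad g=\max\{\eta,\phi_{B^-}\},\quad h=\max\{\eta,\phi_{A^-}\},\quad e=\max\{f,\phi_G\}.\]

Only the upper bound for clique-sums is left to check. Let $X=X_1\cup X_2$ with $X_1\cap X_2=K_j$. Since $j\le\eta(X_1)$, we need only consider values $\phi_H(X)=k+1+t-r>j$, where $M=H\star K_t\preceq X\star K_r$. The graph $X\star K_r$ is the sum of $X_1\star K_r$ and $X_2\star K_r$ along a clique of size $j+r\le k+t$. Let $T$ be the set of vertices of $M$ whose branch sets meet this clique, so that $|T|\le k+t$. The other vertices split into sets $V_1$ and $V_2$, according to the side containing their branch sets, and $M$ has no edge between $V_1$ and $V_2$. Restricting the branch sets to one side shows that $M[V_i\cup T]$, with $T$ made into a clique, is a minor of $X_i\star K_r$.

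If $H\ne G$, then $M$ is $(k+t+1)$-connected. So $V_1$ or $V_2$ is empty, and $\phi_H(X_i)\ge\phi_H(X)$ for some $i$. If $H=G$, then each of the $(k+t+1)$-connected subgraphs $A^-\star K_t$ and $B^-\star K_t$ lies in $V_1\cup T$ or in $V_2\cup T$. Say the first lies in $V_1\cup T$. If the second does too, then $\phi_G(X_1)\ge\phi_G(X)$. Otherwise $Z\subseteq T$, so $A\star K_t\preceq X_1\star K_r$ and $\phi_A(X_1)\ge\phi_G(X)$. This proves the claim.

\emph{The modular law.} Work in either lattice. We have $f\le e\le h$ because $A^-\preceq A$ and $A^-\preceq G$. We have $e\le f\vee g$ because $B^-\preceq G$. Hence
\[\bigl((f\vee g)\wedge h\bigr)(G)\ge e(G)>k.\]
On the other hand, \eqref{eq:detect} gives $f(G)\le k$, $g(A)\le k$ and $h(B)\le k$. So $g\wedge h$ is at most $k$ on $A$ and on $B$, hence on their sum along $Z$, and hence on its subgraph $G$. Thus $\bigl(f\vee(g\wedge h)\bigr)(G)\le k$. Since $f\le h$, the modular law fails.
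\end{proof}

\section{Posets and order embeddings}\label{sec:posets}
We now show that $\Delta$ is bounded on $\Pos$ for every spine. Amalgamation of posets over arbitrary subposets is known to be a strong operation: see Schmerl's classification of the amalgamation classes~\cite{Schmerl} and the finite axiomatization of existentially closed posets by Albert and Burris~\cite{AB}. Our difficulty is that we may only glue along spine objects, whose shape we do not control. We first reduce to posets of a special form, and then surround these with enough copies of one spine object.

\begin{definition}
A \emph{network} is a poset $V$ partitioned into non-empty sets $A_0,B_0,\dots,A_\ell,B_\ell$, with $\ell\ge1$, in the following way. Each element of $A_{i+1}\cup B_{i+1}$ has two \emph{parents}, one in $A_i$ and one in $B_i$, and the order is generated by putting each element above its parents. The antichain $A_i\cup B_i$ is called \emph{level} $i$.
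\end{definition}

\begin{lemma}\label{lem:network}
Every poset embeds in a network.
\end{lemma}
\begin{proof}
Given a non-empty poset $X$, draw an arc $x\to y$ whenever $x<y$. As long as some vertex $y$ has three or more incoming arcs, redirect two of them to a new vertex $y'$ and add the arc $y'\to y$. We end with an acyclic digraph with in-degrees at most two, whose reachability order extends $X$ as a subposet.

List its vertices as $v_1,\dots,v_m$ with all arcs pointing forwards, and put $v_j$ in $A_{2j}$. Subdivide each arc with one new vertex on every intermediate level. For each $j$, use the sets $A_i$ for the first arc entering $v_j$ and the sets $B_i$ for the second, if these arcs exist. Now each vertex on level $i+1$ has at most one parent in $A_i$ and at most one in $B_i$. Finally add one dummy vertex to each $A_i$ and $B_i$, for $0\le i\le 2m$, and use the dummies for all missing parents. Only dummies have arcs to dummies, so reachability among the other vertices is unchanged.
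\end{proof}

\begin{theorem}\label{thm:generate}
Let $S$ be a poset which is not a chain. Let $\cK$ be a class of posets which contains all posets with at most $2|S|-1$ elements and is closed under isomorphisms and under pushouts over copies of $S$. Then every poset embeds in a member of $\cK$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:network} it suffices to embed a given network $V$. We shall use the following rule.
\begin{itemize}
\item[$(*)$] Let $R$ be a poset and let $N\subseteq R$ satisfy $|N|<|S|$ and $R\setminus N\in\cK$. If all comparabilities between $N$ and $R\setminus N$ pass through one copy $S^*\subseteq R\setminus N$ of $S$, then $R\in\cK$.
\end{itemize}
Indeed, $R=(R\setminus N)+_{S^*}(S^*\cup N)$ and $|S^*\cup N|\le2|S|-1$.

Delete the least element of $S$ repeatedly, for as long as there is one. The deleted elements form a chain $D$, possibly empty, lying below everything in $S'=S\setminus D$. Since $S$ is not a chain, $S'$ has at least two minimal elements.

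\medskip\noindent\emph{Case 1: two distinct minimal elements $a,b$ of $S'$ have a common upper bound $u$.}

Form $S^+$ by adding to $S$ an element $u'$ which is incomparable with $u$ and compares with all other elements as $u$ does. The subposet $D\cup\{u,u'\}$ of $S^+$ is isomorphic to the subposet $D\cup\{a,b\}$ of a second copy of $S$. Let $E$ be the pushout along this isomorphism. Then $|E|=2|S|-|D|-1$, so $E\in\cK$.

Take $\ell$ copies of $E$ and glue them in a row by pushouts, identifying the second copy of $S$ in each with the first copy $S\subseteq S^+$ in the next. The result $W$ belongs to $\cK$. It contains successive copies $S_0,\dots,S_\ell$ of $S$; write $a_i,b_i$ for the copies of $a,b$ in $S_i$. All these copies share $D$, which lies below the rest of $W$. By construction we have:
\begin{itemize}
\item[$(**)$] for $i<\ell$ and $c\in\{a_{i+1},b_{i+1}\}$, there is an order embedding $S\to W$ which fixes $D$ and sends $a,b,u$ to $a_i,b_i,c$.
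\end{itemize}
So the map $\pi\colon V\to W$ sending $A_i$ to $a_i$ and $B_i$ to $b_i$ is monotone. On the disjoint union $R=W\uplus V$ keep the two given orders, and for $v\in V$ and $w\in W$ declare
\[v<w\iff\pi(v)\le w,\qquad\qquad w<v\iff w\in D.\]
This is a partial order, because $\pi$ is monotone and $D$ is a down-set of $W$ lying strictly below every $\pi(v)$. In particular, no element of $W$ lies between two elements of $V$.

Starting from $W$, add the elements of $V$ one at a time in order of level. We check that $(*)$ applies each time with $N=\{v\}$. If $v$ is on level $0$, then its comparabilities with the elements already present pass through $D\cup\{\pi(v)\}\subseteq S_0$.

Otherwise let $x\in A_i$ and $y\in B_i$ be the parents of $v$. Take the copy of $S$ given by $(**)$ for $c=\pi(v)$, and replace $a_i,b_i$ by $x,y$. The resulting set $S^*$ is again a copy of $S$. Indeed, $x$ and $y$ are incomparable; they lie below the same remaining elements as $a_i$ and $b_i$ do; and the remaining elements below either of them are exactly those of $D$, as is the case for $a$ and $b$ in $S$. Among the elements already present, those below $v$ lie in $D$ or are at most $x$ or $y$, and those above $v$ are at least $c$. Since $D\cup\{x,y,c\}\subseteq S^*$, rule $(*)$ applies. Thus $V\subseteq R\in\cK$.

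\medskip\noindent\emph{Case 2: no two distinct minimal elements of $S'$ have a common upper bound.}

Now the up-sets of the minimal elements partition $S'$, and there are no comparabilities between different parts. Let $C_A$ and $C_B$ be two of the parts, and let $T$ be the union of the others. For each $v\in V$ take a separate poset $C_v$ with least element $v$, which is a copy of $C_A$ if $v$ lies in some $A_i$ and a copy of $C_B$ otherwise. Let
\[R=D\uplus T\uplus\biguplus_{v\in V}C_v.\]
Keep the order inside each piece, put $D$ below everything else, and put $v$ below all of $C_{v'}$ whenever $v<v'$ in $V$. These relations are already transitive, and they make $R$ a poset containing $V$.

For $x\in A_i$ and $y\in B_i$, the set $S_{x,y}=D\cup T\cup C_x\cup C_y$ is a copy of $S$. Start from one such copy on level $0$, and add the other sets $C_v$ one at a time in order of level. Note that $|C_v|<|S|$. If $v$ is on level $0$, then among the elements already present only those of $D$ are comparable with elements of $C_v$, so $(*)$ applies with the initial copy. If $v$ has parents $x$ and $y$, then these comparabilities all pass through $D\cup\{x,y\}$, so $(*)$ applies with $S_{x,y}$. Again $V\subseteq R\in\cK$.
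\end{proof}

Chains behave differently. Let $\se(P)$ be the largest $n$ for which $P$ has elements $x_1,\dots,x_n,y_1,\dots,y_n$ such that $x_i\le y_j$ if and only if $i\ne j$. Apart from small values, this is the standard example number of dimension theory (see~\cite{JMPW}). It is monotone under embeddings and unbounded on Boolean lattices.

\begin{proposition}\label{prop:chains}
The functor $\max\{2,\se\}$ turns pushouts over chains into maxima.
\end{proposition}
\begin{proof}
Let $C$ be a chain, and take $n\ge3$ pairs $(x_i,y_i)$ as above in $P+_CQ$. We must find $n$ such pairs in $P$ or in $Q$.

For $i\ne j$, the comparabilities $x_i\le y_j$ and $x_j\le y_i$ cannot both pass through $C$. For if $x_i\le c\le y_j$ and $x_j\le c'\le y_i$, then $c\le c'$ gives $x_i\le y_i$, and $c'\le c$ gives $x_j\le y_j$. So there cannot be one pair inside $P\setminus C$ and another inside $Q\setminus C$. By symmetry, assume that no pair lies inside $Q\setminus C$. The same observation now shows that at most one $x_i$ and at most one $y_j$ lie outside $P$.

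If $x_i\notin P$, then $x_i$ is below some $y_l\in P$, and hence below some element of $C$. Replace $x_i$ by the least such element $c$; it has the same upper bounds in $P$ as $x_i$. Dually, if $y_j\notin P$, replace it by the greatest $c'\in C$ below it. If both replacements are made, then $i\ne j$ and we still need $c\le c'$. Were $c'<c$, a third index $l$ would satisfy $x_l\le c'<c\le y_l$, which is impossible. So we have $n$ pairs in $P$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $S$ be a poset. There is an unbounded functor $F\colon\Pos\to\N$ with $F[P+_SQ]=\max\{F[P],F[Q]\}$ for all pushouts over copies of $S$ if and only if $S$ is a chain.
\end{theorem}
\begin{proof}
For chains, use Proposition~\ref{prop:chains}. Suppose that $S$ is not a chain and that $F$ turns these pushouts into maxima. Let $k$ be the largest value of $F$ on posets with at most $2|S|-1$ elements. Theorem~\ref{thm:generate}, applied to $\cK=\{P:F[P]\le k\}$, shows that $F\le k$ everywhere.
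\end{proof}

\begin{corollary}\label{cor:question}
For every spine on $\Pos$ with the usual pushouts, $\Delta$ is bounded. In particular, no sequence $(\Omega_n)_{n\in\N}$ makes $\Pos$ a measurable spined category.
\end{corollary}
\begin{proof}
By \ref{SC1}, some spine object contains two incomparable elements. So $\Delta$ is bounded by Theorems~\ref{thm:main}(a) and~\ref{thm:dichotomy}. For a measurable sequential spine we would have $\Delta[\Omega_n]=n$ for all $n$.
\end{proof}

\section{Measurable categories from arbitrary ones}\label{sec:marked}
The proof of Theorem~\ref{thm:generate} glues along copies of $S$ that are assembled from several earlier pieces. This cannot happen for graphs, since a clique in a clique-sum lies in one summand. In this section we rule it out in general, by recording where gluing is allowed. The record plays the role of the bags of a structured decomposition~\cite{BKMM}, but it requires no colimits.

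\subsection{Marked objects}
\begin{definition}
Let $\cC$ be a spined category. A \emph{marked object} is a pair $(X,M)$, where $M$ is a set of arrows into $X$ closed under precomposition. An arrow $(X,M)\to(Y,N)$ is an arrow $f\colon X\to Y$ with $f\circ M\subseteq N$. We denote this category by $\cC^\sharp$. Its spine consists of the objects $\Omega_i$, with all arrows marked and with the same degrees. The proxy pushout of a span $g,h$ into $(G,M)$ and $(H,N)$ is
\[\bigl(\PP(g,h),\ (\iota_G\circ M)\cup(\iota_H\circ N)\bigr).\]
\end{definition}

Call the spine \emph{reduced} if $d(i)\le d(j)$ whenever $\Omega_i$ maps to $\Omega_j$; compare axiom (W2b) of~\cite{BKMM}. This is obviously necessary for $\cC$ to be measurable, but it is not sufficient~\cite[Proposition~3.9]{BK}. Any spine becomes reduced if we lower each $d(i)$ to the least degree of a spine object to which $\Omega_i$ maps.

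\begin{theorem}\label{thm:marked}
For every spined category $\cC$, the category $\cC^\sharp$ is spined, and $X\mapsto(X,\emptyset)$ embeds $\cC$ in it as a full subcategory. Moreover, $\cC^\sharp$ is measurable if and only if the spine is reduced.
\end{theorem}
\begin{proof}
Every arrow out of $(X,\emptyset)$ preserves marks, which gives the full embedding. Every arrow into a spine object preserves marks too. This gives \ref{SC1}, and it shows that the spine is reduced if $\cC^\sharp$ is measurable. The equations in \ref{SC2} show that the arrow $m$ preserves marks, and its uniqueness is inherited from $\cC$.

Now suppose that the spine is reduced. Let $F[(X,M)]$ be the largest $d(i)$ such that $M$ contains an arrow $\Omega_i\to X$, or $0$ if there is no such arrow. If $X$ maps to $\Omega_j$, then all these degrees are at most $d(j)$. So $F$ is well defined and takes the value $d(j)$ on the $j$th spine object. It is a functor because arrows preserve marks. Every marked arrow into a proxy pushout comes from a marked arrow into one of the two sides, so $F$ turns proxy pushouts into maxima.
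\end{proof}

Write $\Delta^\sharp[X]$ for the value of the triangulation functor of $\cC^\sharp$ at $(X,\emptyset)$.

\begin{proposition}
We have $\Delta\le\Delta^\sharp$. Equality holds if every arrow from a spine object to a proxy pushout factors through one of its two sides. In particular, $\Delta^\sharp=\tw+1$ on $\Gr$.
\end{proposition}
\begin{proof}
Forgetting marks sends the set $\Ch_k$ of $\cC^\sharp$ into that of $\cC$, which gives the inequality. Under the extra hypothesis, induction shows that each object of $\Ch_k$ in $\cC$ underlies an object of $\Ch_k$ in $\cC^\sharp$ in which all arrows from spine objects are marked.
\end{proof}

\subsection{The width of a poset}
A marking of a poset amounts to a family of subsets which is closed under taking subsets. To identify $\Delta^\sharp$, let $\tau(X)$ be the least $n$ such that $X$ is a subposet of a poset whose cover graph has a tree decomposition with bags of size at most $n$. Let $\cw(X)$ be the clique-width~\cite{CO} of the digraph of the relation $<$. This is the least number of labels needed to build the digraph from single vertices by disjoint unions, by relabelling, and by adding all arcs from one label to another.

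It is known that the clique-width of a poset is bounded in terms of the tree-width of its cover graph~\cite{JMPW}. We include a short proof, together with a converse for subposets.

\begin{proposition}\label{prop:tau}
Every non-empty poset $X$ satisfies $\tau(X)\le6\cw(X)$ and $\cw(X)\le2\cdot4^{\tau(X)}$.
\end{proposition}
\begin{proof}
We use module-width~\cite{Rao}. Take a rooted binary tree with leaf set $X$, and let $X_t$ be the set of leaves below a node $t$. Divide $X_t$ into \emph{classes}, two elements being in the same class if they compare in the same way with every element of $X\setminus X_t$. Each class of a node lies in a class of its parent. For two classes belonging to sibling nodes, all pairs with one element in each compare in the same way. Let $\mw(X)$ be the least $k$ for which some tree has at most $k$ classes at every node.

As for graphs, $\mw\le\cw\le2\mw$. For the first inequality, elements with the same label in a subexpression lie in the same class. For the second, give the classes of two siblings distinct labels, add the arcs between them, and relabel.

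Suppose that $\tau(X)=n$, and take a tree decomposition $(B_t)$ witnessing this. By duplicating bags we may assume that the tree is rooted and binary, and that each $x\in X$ has its own leaf, whose bag contains $x$. Each comparability is realized by a monotone path in the cover graph, so those between $X_t$ and $X\setminus X_t$ pass through $B_t$. Thus the class of $x\in X_t$ is determined by the sets $\{b\in B_t:b\le x\}$ and $\{b\in B_t:b\ge x\}$. After discarding the unused parts of the tree, we get $\mw(X)\le4^n$.

Conversely, take a tree with at most $k$ classes at each node. Build a digraph on $X$ together with two new vertices $\mathrm{in}(t,C)$ and $\mathrm{out}(t,C)$ for each class $C$ of each node $t$. Its arcs are:
\begin{itemize}
\item $\mathrm{in}(x,\{x\})\to x\to\mathrm{out}(x,\{x\})$ for each leaf $x$;
\item $\mathrm{out}(t',C')\to\mathrm{out}(t,C)$ and $\mathrm{in}(t,C)\to\mathrm{in}(t',C')$ when $t'$ is a child of $t$ and $C'\subseteq C$;
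\item $\mathrm{out}(t,C)\to\mathrm{in}(t',C')$ when $t$ and $t'$ are siblings and $C$ lies below $C'$.
\end{itemize}
A non-trivial directed walk from $x\in X$ to $y\in X$ with no inner vertex in $X$ climbs the tree, crosses once to a sibling, and descends. Such a walk exists exactly when $x<y$. Every directed cycle would have to meet $X$, so the digraph is acyclic, and its reachability order contains $X$ as a subposet. Every cover of this order is an arc. Let the bag at $t$ consist of the new vertices of $t$ and of its children, together with $t$ itself if it is a leaf. This is a tree decomposition with bags of size at most $6k$.
\end{proof}

\begin{theorem}\label{thm:cw}
Give $\Pos$ any spine with finitely many objects of each degree, for instance any sequential spine. Then $\Delta^\sharp$ is bounded on a class of posets if and only if the class has bounded clique-width. If the spine consists of all posets up to isomorphism, with cardinality as degree, then $\Delta^\sharp=\tau$.
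\end{theorem}
\begin{proof}
By Proposition~\ref{prop:tau} it suffices to compare $\Delta^\sharp$ with $\tau$. Let $\sigma(k)$ be the largest size of a spine object of degree at most $k$. Let $\nu(n)$ be the least $k$ such that each poset with at most $n$ elements embeds in a spine object of degree at most $k$.

We claim that the cover graph of each marked poset in $\Ch_k$ has a tree decomposition with bags of size at most $\sigma(k)$, such that every marked set lies in a bag. For spine objects one bag suffices. In a proxy pushout, the common subposet is marked on both sides, so we can join the two trees by an edge between bags containing it. Every cover in a pushout is a cover in one of the two sides, so the claim follows. Hence $\tau(X)\le\sigma(\Delta^\sharp[X])$.

Now let $\tau(X)=n$. Take $P\supseteq X$ and a tree decomposition $(T,(B_t))$ of the cover graph of $P$ with bags of size at most $n$. We may assume that $T$ has maximum degree at most three. For each edge $e=tt'$ of $T$, embed $B_t\cap B_{t'}$ in a fresh copy $\Omega_e$ of a spine object of degree at most $\nu(n)$, and attach $\Omega_e$ by a pushout over $B_t\cap B_{t'}$. Call the resulting poset $P'$. The sets
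\[B'_t=B_t\cup\bigcup_{e\ni t}\Omega_e\]
form a tree decomposition of the cover graph of $P'$. They have size at most $m=n+3\sigma(\nu(n))$, and $B'_t\cap B'_{t'}=\Omega_e$ for each edge $e=tt'$.

For a subtree $U$ of $T$, let $P'_U$ be the subposet $\bigcup_{t\in U}B'_t$, with the subsets of these bags marked. Suppose that an edge $e$ splits $U$ into $U_1$ and $U_2$. Then $\Omega_e=P'_{U_1}\cap P'_{U_2}$ separates these two sets in the cover graph of $P'$, so every comparability between them passes through $\Omega_e$. Thus $P'_U$ is the proxy pushout of $P'_{U_1}$ and $P'_{U_2}$ in $\Pos^\sharp$. Each single bag maps to a spine object of degree at most $\nu(m)$. By Theorem~\ref{thm:main}(a) and induction on $U$, we obtain $\Delta^\sharp[X]\le\nu(m)$.

For the spine of all posets we have $\sigma(k)=k$ and $\nu(n)=n$. We may then take $\Omega_e=B_t\cap B_{t'}$ and $m=n$, so that $\Delta^\sharp=\tau$.
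\end{proof}

\begin{example}
The Boolean lattices $\Omega_n=2^{\{1,\dots,n\}}$ form a reduced sequential spine. With this spine, marked posets form a measurable spined category in exactly the sense of~\cite{BK}. On unmarked posets, its greatest S-functor is equivalent to clique-width.
\end{example}

\section{Further Questions}\label{sec:questions}
Corollary~\ref{cor:question} covers every spine, but, like the question it answers, it concerns the usual pushout. Axiom \ref{SC2} also permits gluing operations that add comparabilities which do not pass through the common subposet. Rule $(*)$ is not available for these, and we have not been able to decide the following.

\paragraph{Question.} Is there a sequential spine, together with some other choice of proxy pushouts, which makes $\Pos$ measurable?

\medskip
Theorem~\ref{thm:domains} describes the ordered sets of S-functors in general, but says little about any particular category. In view of Theorem~\ref{thm:nonmodular}, the original example deserves another look.

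\paragraph{Question.} Does every finite lattice embed in Halin's lattice of S-functions?

\end{document}
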